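\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TL}{\mathbb{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\wT}{\widehat{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\codim}{{\rm codim}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
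\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{On exact vanishing criteria for local systems
associated to arbitrary Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study local systems on the complement $W$ of arbitrary
hypersurfaces in an algebraic torus, with no non-degeneracy
assumption. We show that twisted cohomology agrees with its
compactly supported version if and only if an explicit product of
monodromy zeta functions does not vanish. This is the exact form of
the nonresonance condition of Gelfand-Kapranov-Zelevinsky. To treat
resonant parameters, we prove that the Alexander module of $W$ is a
sum of free submodules indexed by the chambers of a real hyperplane
arrangement. This gives a necessary and sufficient condition for
concentration in the middle degree, and a formula for all twisted
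Betti numbers when $\chi(W)=\pm 1$. The results hold for local systems
of any rank, in any characteristic, on every smooth very affine
variety with non-zero Euler characteristic.
\end{abstract}

\section{Introduction}\label{sec:1}

A basic problem in the theory of Euler integrals and in the topology
of arrangements is to decide when a local system on a smooth affine
variety has cohomology only in the middle degree. We consider it for
the following local systems. Let $P_1,\ldots,P_k$ be non-zero Laurent
polynomials on $T_0=(\CC^*)^n$, and assume that the Minkowski sum
$\Delta$ of their Newton polytopes has dimension $n$. On
$W=T_0\setminus\bigcup_i P_i^{-1}(0)$, a parameter $c\in\CC^{n+k}$
defines the local system
\begin{equation}
\LL=\CC_W\, x_1^{c_1}\cdots x_n^{c_n}P_1^{c_{n+1}}\cdots P_k^{c_{n+k}}.
\end{equation}
The question is when
\begin{equation}\label{conc}
H^j(W;\LL)\simeq 0\qquad (j\neq n).
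\end{equation}

Gelfand-Kapranov-Zelevinsky \cite{GKZ} proved \eqref{conc} for
non-degenerate polynomials and nonresonant $c$. Esterov-Takeuchi
\cite{ET} gave a topological proof that allows isolated singular points
in $T_0$. They also showed that for non-degenerate tuples with
$n$-dimensional Newton polytopes any $c\notin\ZZ^{n+k}$ will do. For
arbitrary polynomials \eqref{conc} is known for generic $c$
(see \cite{GL}, \cite{LMW1} and the appendix of \cite{AFST}), for
instance when the monodromy is non-trivial around every boundary
divisor of a resolution. For hyperplane arrangements there are finer
conditions due to Cohen-Dimca-Orlik \cite{CDO} and Xie \cite{Xie}.
All these conditions are only sufficient. In this paper we assume
nothing about the coefficients of the $P_i$, and we obtain conditions
that are necessary and sufficient.

Embed $W$ in $T=(\CC^*)^{n+k}$ by $(x,P_1,\ldots,P_k)$ and set
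$N=\pi_1(T)=\ZZ^{n+k}$. Then $\LL$ is given by the character
$\rho(v)=\exp(2\pi\sqrt{-1}\langle c,v\rangle)$ of $N$. Take a smooth
compactification of $W$ whose boundary $\bigcup E_i$ has simple normal
crossings. Let $v_i\in N$ be the vector of orders of
$x_1,\ldots,x_n,P_1,\ldots,P_k$ along $E_i$, and set
$E_i^{\circ}=E_i\setminus\bigcup_{j\neq i}E_j$. For a primitive vector
$w\in N$ we define
\begin{equation}
\zeta_w(s)=\prod_{i:\ v_i=m_iw,\ m_i>0}
(s^{m_i}-1)^{(-1)^{n-1}\chi(E_i^{\circ})}.
\end{equation}
We shall see that $\zeta_w$ is a polynomial and does not depend on the
compactification. We call $w$ \emph{essential} if $\zeta_w$ is not
constant, and \emph{resonant} for $\LL$ if $\zeta_w(\rho(w))=0$.

\begin{theorem}\label{I1}
The natural morphism $H^j_c(W;\LL)\to H^j(W;\LL)$ is an isomorphism
for all $j$ if and only if no vector is resonant for $\LL$. In this
case \eqref{conc} holds.
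\end{theorem}

For one non-degenerate polynomial, the essential vectors correspond to
the facets of $\Delta$ and to the hypersurface itself, and the facets
give back the condition of \cite{GKZ}. In general, many boundary
divisors around which $\LL$ has trivial monodromy turn out to be
harmless.

Resonance does not always destroy \eqref{conc}, as
\cite[Theorem 5.1]{ET} shows. To see when it does, let
$\Lambda=\CC[N]=\bigoplus_v\CC t^v$ and let $\TL$ be the tautological
local system of $\Lambda$-modules on $T$. The Alexander module
$\MM=H^n(W;\TL)$ is torsion-free of rank $d=|\chi(W)|$, and
$H^{n-j}(W;\LL)\simeq\Tor_j^{\Lambda}(\MM,\CC_{\rho})$ for every $\rho$.
The hyperplanes $w^{\perp}$ with $w$ essential divide the dual space
$N_{\RR}^*$ into chambers. For an integral point $\xi$ of a chamber
$C$, let $f_{\xi}$ be the corresponding monomial on $T$ and set
\begin{equation}
\MM_C=\ker\bigl[\,\MM\to H^n(W\cap\{|f_{\xi}|<\e\};\TL)\,\bigr],
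\qquad Z_C=\prod_{\langle\xi,w\rangle>0}\zeta_w(t^w),
\end{equation}
where $0<\e\ll 1$. We write $[e_1,\ldots,e_d]\in\Lambda$ for the
determinant of $d$ elements of $\MM$, normalized so that these
determinants have no common factor.

\begin{theorem}\label{I2}
\begin{enumerate}[(i)]
\item The module $\MM_C$ depends only on $C$. It is free of rank $d$,
and the determinant of a basis is $Z_C$ up to a unit.
\item We have $\MM=\sum_C\MM_C$.
\item Fix a basis of each $\MM_C$. Then \eqref{conc} holds if and only
if there are $e_1,\ldots,e_d$ in the union of these bases such that
$[e_1,\ldots,e_d]$ does not vanish at $\rho$.
\end{enumerate}
\end{theorem}

One may think of $\MM_C$ as the span of the Lefschetz thimbles of
$f_{\xi}$ (compare \cite{LMW2}), although we do not use this picture.
Thus finitely many transition matrices between chambers determine the
cohomology of all the local systems $\LL$. For varieties of maximum
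likelihood degree one (see \cite{Huh}) these matrices have size one,
and the answer is completely explicit.

\begin{corollary}\label{I3}
Assume that $\chi(W)=\pm1$. Then $\MM$ is isomorphic to the ideal of
$\Lambda$ generated by the $Z_C$. In particular, \eqref{conc} holds if
and only if the vectors resonant for $\LL$ lie in an open half-space.
\end{corollary}

We also show that the twisted Betti numbers are constant on the strata
of the toric arrangement $\prod_w\zeta_w(t^w)=0$ (Theorem \ref{STR}).
For $d>1$ the criterion in Theorem \ref{I2} (iii) is not purely
numerical: it involves the relative position of the $\MM_C$, which we
do not compute in general. In particular we do not decide whether, for
hyperplane arrangements, concentration is determined by the
intersection lattice (\cite[Question 1.1]{Xie}).

Several ingredients come from earlier work. The module $\MM$ is the
Mellin transform of Gabber-Loeser \cite{GL}, studied over $\CC$ by
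Liu-Maxim-Wang \cite{LMW1}. We use its $t$-exactness, and the proof of
Proposition \ref{TF} follows their method. It was already shown in
\cite{GL} that the two Mellin transforms agree outside finitely many
translated subtori of codimension one. The $\zeta_w$ are zeta functions
in the sense of A'Campo \cite{AC}. Products of this kind appear in the
work of Sabbah \cite{Sab} and Loeser-Sabbah \cite{LS}, and for real
arrangements in Varchenko's determinant \cite{Var}. In the sch\"on case,
Sattelberger-van der Veer \cite{SV} showed that the divisors with
$\chi(E_i^{\circ})\neq0$ govern the escape of critical points to
infinity. Formulas of this type describe what happens in codimension
one in the space of parameters. The content of Theorem \ref{I1} is that
there is no further degeneration in higher codimension. Theorem
\ref{I2} accounts for the jumps of cohomology, which occur only in
higher codimension.

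\section{Preliminary results}\label{sec:2}

We work in a more general setting. Let $\kk$ be an algebraically closed
field of any characteristic and $T$ a complex torus of dimension $r$.
Set $N=\pi_1(T)$ and $N^*=\Hom(N,\ZZ)$. For $\xi\in N^*$ let
$f_{\xi}:T\to\CC^*$ be the corresponding character. The ring
$\Lambda=\kk[N]$ is the coordinate ring of $\wT=\Hom(N,\kk^*)$. A point
$\rho\in\wT$ has a residue field $\kk_{\rho}$ and defines a rank one
local system $L_{\rho}$ on $T$. For $s\in\kk^*$ we denote by
$s^{\xi}\in\wT$ the character $v\mapsto s^{\langle\xi,v\rangle}$. Let
$\TL$ be the local system of free $\Lambda$-modules of rank one with
monodromy $t^v$ along $v\in N$. For a complex $K$ of $\Lambda$-modules we
set $K|_{\rho}=K\otimes^L_{\Lambda}\kk_{\rho}$. For perverse sheaves we
refer to \cite{BBD} and \cite{Dimca}.

Let $W\subset T$ be a smooth irreducible closed subvariety of dimension
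$n\geq1$, and $\V\neq0$ a local system of finite rank over $\kk$ on $W$.
We set $\V_{\rho}=\V\otimes L_{\rho}$ and
$d=(-1)^n\chi(W)\cdot\rank\,\V$. Fix a smooth projective variety
$X\supset W$ such that $X\setminus W$ is a simple normal crossing
divisor with components $E_i$ $(i\in S)$. For $I\subset S$ let
$E_I^{\circ}$ be the set of points that lie on $E_i$ exactly for
$i\in I$. Let $v_i\in N$ be the class of a small loop around $E_i$, so
that $\langle\xi,v_i\rangle=\ord_{E_i}f_{\xi}$. Let $h_i$ be the
monodromy of $\V$ along this loop.

\begin{lemma}\label{POINT}
If $E_I^{\circ}\neq\emptyset$, then the open convex cone
\begin{equation}
O_I=\{\xi\in N^*_{\RR}\ |\ \langle\xi,v_i\rangle<0\ \ (i\in I)\}
\end{equation}
is non-empty. In particular $v_i\neq0$ for all $i$.
\end{lemma}

\begin{proof}
Otherwise, by Gordan's theorem, $\sum_{i\in I}a_iv_i=0$ for integers
$a_i\geq0$ that are not all zero. Near a point of $E_I^{\circ}$ take a
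holomorphic arc which lies in $W$ apart from its center and has contact
order $a_i$ with $E_i$. Its center is not in $W$. Every $f_{\xi}$ has
order zero along the arc, so the arc has a limit in $T$. This limit lies
in $W$ because $W$ is closed, which is a contradiction.
\end{proof}

\begin{definition}\label{ZETA}
For a primitive vector $w\in N$ and for $\xi\in N^*_{\RR}$ we set
\begin{equation}
\zeta_w(s)=\prod_{i:\ v_i=m_iw,\ m_i>0}
\det(s^{m_i}h_i-1)^{(-1)^{n-1}\chi(E_i^{\circ})},\qquad
Z_{\xi}=\prod_{\langle\xi,w\rangle>0}\zeta_w(t^w).
\end{equation}
We call $w$ essential if $\zeta_w$ is not constant.
\end{definition}

Let $\iota:W\hookrightarrow X$ be the inclusion and
$\K=R\iota_*(\V\otimes\TL)[n]$. For $A\subset S$ we set
$D_A=\bigcup_{i\in A}E_i$ and
\begin{equation}
\MM(A)=R\Gamma_c(X\setminus D_A;\K),\qquad \GG(A)=R\Gamma(D_A;\K).
\end{equation}
Thus $\MM(\emptyset)=R\Gamma(W;\V\otimes\TL)[n]$ and
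$\MM(S)=R\Gamma_c(W;\V\otimes\TL)[n]$, and there is a distinguished
triangle
\begin{equation}\label{tri}
\MM(A)\longrightarrow\MM(\emptyset)\longrightarrow\GG(A)
\overset{+1}{\longrightarrow}.
\end{equation}
The real oriented blow-up $X^{\flat}$ of $X$ along the $E_i$ is a compact
manifold with corners whose interior is $W$. If $\partial_A$ is the
preimage of $D_A$, then $\MM(A)$ is the shifted cochain complex of the
pair $(X^{\flat},\partial_A)$. So the terms of \eqref{tri} are
represented by bounded complexes of finite free $\Lambda$-modules, and
$H^j(\MM(A)|_{\rho})=H^{n+j}(X^{\flat},\partial_A;\V_{\rho})$. Let
$\MM^{\vee}(A)$ be the same complex for the dual local system
$\V^{\vee}$. Lefschetz duality gives
\begin{equation}\label{dual}
H^j(\MM(A)|_{\rho})^*\simeq H^{-j}(\MM^{\vee}(S\setminus A)|_{\rho^{-1}}),
\end{equation}
compatibly with the morphisms $\MM(A')\to\MM(A)$ for $A\subset A'$.

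Set $\delta_i=\det(t^{v_i}h_i-1)$. Up to a constant, it is a product of
binomials $t^w-\lambda$ with $w$ primitive and $\lambda\in\kk^*$. Each
such binomial generates a prime ideal of height one. For a prime $\p$ of
height one and a complex $K$ with bounded, finitely generated torsion
cohomology, we set
$\ell_{\p}(K)=\sum_j(-1)^j{\rm length}\,H^j(K)_{\p}$.

\begin{lemma}\label{LEN}
The cohomology of $\GG(A)$ is annihilated by a power of
$\prod_{i\in A}\delta_i$, and
\begin{equation}
\ell_{\p}(\GG(A))=\sum_{i\in A}(-1)^{n-1}\chi(E_i^{\circ})\,
\ord_{\p}\,\delta_i .
\end{equation}
\end{lemma}

\begin{proof}
We stratify $D_A$ by the $E_I^{\circ}$ with $I\cap A\neq\emptyset$. The
cohomology sheaves of $\K$ are locally constant on $E_I^{\circ}$. The
stalk of $\K[-n]$ there is the Koszul complex of the commuting operators
$t^{v_i}h_i-1$ $(i\in I)$, so its cohomology is killed by each
$\delta_i$ with $i\in I$. This proves the first assertion.

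A connected stratum contributes to $\ell_{\p}$ its Euler characteristic
times $\ell_{\p}$ of the stalk. If $\sharp I\geq2$, the stalk is up to
shift the cone of an endomorphism of a complex with torsion cohomology,
so it contributes zero. If $I=\{i\}$, the only cohomology of the stalk
of $\K$ is the cokernel of $t^{v_i}h_i-1$. It lies in degree $1-n$ and
has length $\ord_{\p}\,\delta_i$ at $\p$.
\end{proof}

For $\xi\in N^*_{\RR}$ we set
$A(\xi)=\{i\in S\ |\ \langle\xi,v_i\rangle>0\}$. For $0\neq\xi\in N^*$ we
set $W_{\xi}=W\cap\{|f_{\xi}|<\e\}$, where $0<\e\ll1$.

\begin{lemma}\label{HALF}
For $0\neq\xi\in N^*$ and $A=A(\xi)$, the triangle \eqref{tri} is the
triangle of the pair $(W,W_{\xi})$ with coefficients in
$\V\otimes\TL[n]$.
\end{lemma}

\begin{proof}
If $f_{\xi}$ extends to a morphism $X\to\PP^1$, then $D_{A(\xi)}$ is its
fiber over $0$ and the assertion follows from properness. As is well
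known, one reaches this situation by finitely many blow-ups with centers
$E_i\cap E_j$, where $\langle\xi,v_i\rangle>0>\langle\xi,v_j\rangle$.
So it suffices to check that such a blow-up $b:X'\to X$ does not change
$\MM(\emptyset)\to\GG(A(\xi))$.

Let $E'$ be the exceptional divisor, $\K'$ the analogue of $\K$, and $D'$
the union of the boundary components of $X'$ along which $f_{\xi}$
vanishes. Then $Rb_*\K'\simeq\K$ and $b^{-1}(D_{A(\xi)})=D'\cup E'$. We
must therefore show that $R\Gamma_c(E'\setminus D';\K')\simeq0$. A
non-empty fiber of $E'\setminus D'\to E_i\cap E_j$ is a copy of $\CC$,
with its origin on the strict transform of $E_j$. On this fiber $\K'$ is
the derived direct image of a complex on $\CC^*$ with locally constant
cohomology. Such a complex has no compactly supported cohomology on
$\CC$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.4.1]{GL}, \cite[Theorem 3.2]{LMW1}}]
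\label{TEX}
For every perverse sheaf $\mathcal{P}$ over $\kk$ on $T$, the complex
$R\Gamma(T;\mathcal{P}\otimes\TL)$ is concentrated in degree $0$.
\end{theorem}

Hence $\MM(\emptyset)$ is a module $\MM=H^n(W;\V\otimes\TL)$ of rank $d$,
and
\begin{equation}\label{tor}
H^{n-j}(W;\V_{\rho})\simeq\Tor_j^{\Lambda}(\MM,\kk_{\rho}).
\end{equation}
From now on we assume the following.
\begin{equation}\label{ass}
\text{$W$ is not invariant under any one-dimensional subtorus of $T$.}
\end{equation}

\begin{proposition}\label{TF}
The module $\MM$ is torsion-free.
\end{proposition}

\begin{proof}
The affine variety $W$ has the homotopy type of a complex of dimension
at most $n$. Hence $H^0(\MM(S))\simeq H_n(W;\V\otimes\TL)$ is a submodule
of a free module. By \eqref{tri} and Lemma \ref{LEN} it injects into
$\MM$, and the cokernel is killed by a product of binomials. So it
suffices to show that each $b=t^w-\lambda$ acts injectively on $\MM$.

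Let $\pi:T\to T''$ be the quotient by the subtorus $T_w$ with
$\pi_1(T_w)=\ZZ w$, and choose $\rho\in\wT$ with $\rho(w)=\lambda$. Then
$\TL/b\TL\simeq L_{\rho}\otimes\pi^{-1}\TL''$, where $\TL''$ is the
tautological local system of $T''$. Regard $\mathcal{P}=\V_{\rho}[n]$ as
a perverse sheaf on $T$, and set
$\mathcal{Q}={}^p\HH^{-1}(R\pi_*\mathcal{P})$. Theorem \ref{TEX} for $T''$
gives
\begin{equation}
\ker(b:\MM\to\MM)\simeq H^{-1}(T'';R\pi_*\mathcal{P}\otimes\TL'')
\simeq H^0(T'';\mathcal{Q}\otimes\TL'').
\end{equation}
Since $\pi$ is smooth with connected fibers of dimension one,
$\pi^{-1}\mathcal{Q}[1]$ is a perverse subsheaf of $\mathcal{P}$
(\cite[4.2.6]{BBD}). A non-zero perverse subsheaf of $\mathcal{P}$ has
support $W$, and $W$ is not $T_w$-invariant. Hence $\mathcal{Q}=0$.
\end{proof}

For $\V=\kk$ we have $\MM\neq0$, because $H^0(W;\kk)\neq0$. So
\eqref{ass} implies $d>0$. Conversely, an invariant variety has Euler
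characteristic zero. Thus \eqref{ass} is equivalent to $\chi(W)\neq0$.

In the situation of Section \ref{sec:1}, suppose that $W$ is invariant
under a one-dimensional subtorus. Then all the $P_i$ are
quasi-homogeneous for the same non-zero weight, so $\dim\Delta<n$. Hence
\eqref{ass} holds there, and the results of the introduction are the
case $\V=\kk=\CC$ of what follows.

We shall use the following consequence of the Auslander-Buchsbaum
formula.

\begin{lemma}\label{AB}
Let $Q$ be a finitely generated torsion-free $\Lambda$-module and
$Y\subset\wT$ an irreducible subvariety of codimension $p$. Then for
general $\rho\in Y$ we have $\Tor_j^{\Lambda}(Q,\kk_{\rho})=0$ whenever
$j>\max(p-1,0)$.
\end{lemma}

\begin{proof}
The local ring at the generic point of $Y$ is regular of dimension $p$.
If $p\geq1$, the localization of $Q$ has positive depth, so its projective
dimension is at most $p-1$. If $p=0$, the local ring is a field.
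\end{proof}

\section{Some results on monomial functions}\label{sec:3}

We write $\GG_{\xi}=\GG(A(\xi))$ and $\MM_{\xi}=\MM(A(\xi))$. These
complexes depend only on the face of the rational arrangement
$\HH=\{v_i^{\perp}\}_{i\in S}$ in $N^*_{\RR}$ that contains $\xi$. Here
faces are relatively open cones. We may therefore always assume that
$\xi$ is zero or a primitive integral vector. The next proposition is
the reason why Euler characteristics detect all resonances.

\begin{proposition}\label{PURE}
The complex $\GG_{\xi}$ is a module placed in degree $0$. All its
associated primes have height one, and its length at a prime $\p$ of
height one is $\ord_{\p}Z_{\xi}$.
\end{proposition}

\begin{proof}
If $f=f_{\xi}|_W$ is constant, then $A(\xi)=\emptyset$ and there is
nothing to prove. Otherwise $f:W_{\xi}\to\{0<|z|<\e\}$ is a locally
trivial fibration with smooth fibers of pure dimension $n-1$.

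We first choose a fiber $\Phi$ none of whose components is invariant
under a one-dimensional subtorus. For a primitive $w\in N$, consider the
set of points of $W$ at which the invariant vector field $w$ is tangent
to $W$. By \eqref{ass} it is a proper closed subset. A $T_w$-invariant
component of a fiber is one of its finitely many irreducible components.
So only countably many fibers have to be avoided.

Write $T=T'\times\CC^*$, with $f_{\xi}$ the second projection.
Accordingly $\Lambda=\Lambda'[u^{\pm1}]$ with
$\Lambda'=\kk[\pi_1(T')]$. Let $\TL'$ be the pull-back to $T$ of the
tautological local system of $T'$. We apply Theorem \ref{TEX} and
Proposition \ref{TF} to the components of $\Phi$, regarded as
subvarieties of $T'$; for $n=1$ they are points and the conclusion is
trivial. We find that $R\Gamma(\Phi;\V\otimes\TL')$ is a finitely
generated torsion-free $\Lambda'$-module $\Psi$ placed in degree $n-1$.

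Let $h$ be the monodromy automorphism of $\Psi$. By Lemma \ref{HALF} and
the Wang sequence, $\GG_{\xi}$ is the complex
\begin{equation}
uh-1:\ \Psi[u^{\pm1}]\longrightarrow\Psi[u^{\pm1}]
\end{equation}
in degrees $-1$ and $0$. This map is injective, and its cokernel is
isomorphic to $\Psi$ as a $\Lambda'$-module. If $\p$ is an associated
prime of the cokernel, then $\Lambda/\p$ is finite and torsion-free over
$\Lambda'$. Hence $\dim\Lambda/\p=r-1$. The formula for the length is
Lemma \ref{LEN}.
\end{proof}

\begin{corollary}\label{POLY}
Each $\zeta_w$ is a polynomial with $\zeta_w(0)\neq0$, and up to a
constant it is independent of $X$. The morphism
$\MM_{\xi}|_{\rho}\to\MM|_{\rho}$ is an isomorphism if and only if
$Z_{\xi}(\rho)\neq0$.
\end{corollary}

\begin{proof}
By definition $\zeta_w$ has neither a zero nor a pole at $0$. Choose
$\xi\in N^*$ with $\langle\xi,w\rangle>0$ and let $\p=(t^w-\lambda)$.
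Among the factors of $Z_{\xi}$, only $\zeta_w(t^w)$ can have non-zero
order at $\p$. So the order of $\zeta_w$ at $\lambda$ is the length of
$\GG_{\xi}$ at $\p$. This length is non-negative, and it is independent
of $X$ by Lemma \ref{HALF}. Finally, for any $\xi$, Proposition
\ref{PURE} shows that the support of $\GG_{\xi}$ is exactly
$Z_{\xi}^{-1}(0)$.
\end{proof}

We note a consequence for monodromies. It applies, for example, to the
monodromy at infinity of any Laurent polynomial whose Newton polytope
has dimension $n$.

\begin{corollary}\label{MON}
Let $\xi\in N^*$ be primitive with $f_{\xi}|_W$ non-constant, and let
$\Phi$ be a fiber near $0$. Then $\lambda\in\kk^*$ is an eigenvalue of the
monodromy around $0$ on $H^j(\Phi;\V_{\rho})$ for some $j$ if and only if
$\lambda^{-1}$ is a root of the polynomial
$s\mapsto Z_{\xi}(\rho s^{\xi})$.
\end{corollary}

\begin{proof}
Twisting by $s^{\xi}$ multiplies the monodromy by $s$. By the Wang
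sequence, $1$ is an eigenvalue of the twisted monodromy if and only if
$\GG_{\xi}|_{\rho s^{\xi}}\not\simeq0$. Now apply Corollary \ref{POLY}.
\end{proof}

This polynomial is given by A'Campo's formula for the zeta function of
the monodromy. So no eigenvalue cancels in that zeta function.

\begin{lemma}\label{TWIST}
\begin{enumerate}[(i)]
\item The complex $\MM_{\xi}$ is a submodule of $\MM$, and
$\MM/\MM_{\xi}\simeq\GG_{\xi}$.
\item For $\xi\in N^*$ and $\rho\in\wT$, the dimension of
$H^j(\MM_{\xi}|_{\rho s^{\xi}})$ is independent of $s\in\kk^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\xi\neq0$. Let $f=f_{\xi}|_W$,
$\mathcal{N}=Rf_*\V_{\rho}[n]$ and $B=\{0<|z|<\e\}$. By Lemma \ref{HALF},
$\MM_{\xi}|_{\rho}\simeq R\Gamma(\CC^*,B;\mathcal{N})$.

(i) This complex equals $R\Gamma(\CC;\kappa_!\mathcal{N})$, where
$\kappa:\CC^*\hookrightarrow\CC$. The functors $Rf_*$, $\kappa_!$ and
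$R\Gamma(\CC;\cdot)$ are right $t$-exact, the first and the last by
Artin's vanishing theorem. So $\MM_{\xi}|_{\rho}$ has no cohomology in
positive degrees for any $\rho$. By Nakayama's lemma the same holds for
$\MM_{\xi}$. Since $\MM$ and $\GG_{\xi}$ are modules, (i) follows from
\eqref{tri}.

(ii) Replacing $\rho$ by $\rho s^{\xi}$ tensors $\mathcal{N}$ with a rank
one local system $L$ on $\CC^*$. Let $\Omega$ be the union of $B$ and a
thin open sector with vertex $0$ that avoids the singular points of
$\mathcal{N}$. The inclusion $B\subset\Omega$ is a homotopy equivalence,
and $\mathcal{N}$ has locally constant cohomology on $\Omega$. Hence
\begin{equation}
R\Gamma(\CC^*,B;\mathcal{N}\otimes L)\simeq
R\Gamma_{\CC^*\setminus\Omega}(\CC^*;\mathcal{N}\otimes L).
\end{equation}
The closed set $\CC^*\setminus\Omega$ has a simply connected
neighborhood, on which $L$ is trivial. So the right-hand side does not
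depend on $L$.
\end{proof}

For a face $\sigma$ of $\HH$ we write $A(\sigma)$, $\MM_{\sigma}$ and so
on for the objects attached to any $\xi\in\sigma$.

\begin{proposition}\label{FACE}
Let $\sigma$ be a face of $\HH$ of codimension $p$. If $p=0$, then
$\MM_{\sigma}$ is free of rank $d$. If $p\geq1$, then for every
$\rho\in\wT$ we have
\begin{equation}
H^j(\MM_{\sigma}|_{\rho})\simeq0\qquad(j\leq-p).
\end{equation}
\end{proposition}

\begin{proof}
The subgroups $\{s^{\xi}\}$ with $\xi\in\sigma\cap N^*$ generate a
subtorus of $\wT$ of codimension $p$. By Lemma \ref{TWIST} (ii), the
dimensions of the $H^j(\MM_{\sigma}|_{\rho})$ are constant on each of its
cosets. The module $\MM_{\sigma}\subset\MM$ is torsion-free, so we can
apply Lemma \ref{AB} to these cosets. This proves the case $p\geq1$. For
$p=0$ it shows that $\MM_{\sigma}$ is projective, and hence free by
Swan's theorem \cite{Swan}. The rank is $d$ because $\GG_{\sigma}$ is
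torsion.
\end{proof}

\section{An exact nonresonance theorem}\label{sec:4}

For $\rho\in\wT$ let
\begin{equation}
R(\rho)=\{w\in N\ \text{primitive}\ |\ \zeta_w(\rho(w))=0\}
\end{equation}
be the finite set of resonant vectors. The following result contains
Theorem \ref{I1}.

\begin{theorem}\label{NRT}
For $\rho\in\wT$ the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $R(\rho)=\emptyset$.
\item $H^j_c(W;\V_{\rho})\to H^j(W;\V_{\rho})$ is an isomorphism for all
$j$.
\item $H^n_c(W;\V_{\rho})\to H^n(W;\V_{\rho})$ is an isomorphism.
\end{enumerate}
If they hold, then $H^j(W;\V_{\rho})\simeq0$ for $j\neq n$.
\end{theorem}

\begin{proof}
Take $\xi$ in an open face of $\HH$, so that
$S\setminus A(\xi)=A(-\xi)$. The morphism in (ii) is the composite
\begin{equation}
\MM(S)|_{\rho}\overset{\alpha}{\longrightarrow}\MM_{\xi}|_{\rho}
\overset{\beta}{\longrightarrow}\MM|_{\rho}.
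\end{equation}
By Corollary \ref{POLY}, $\beta$ is an isomorphism if and only if
$Z_{\xi}(\rho)\neq0$. By \eqref{dual}, $\alpha$ is dual to the morphism
$\beta$ for the data $(\V^{\vee},\rho^{-1},-\xi)$. Passing from $\V$ to
$\V^{\vee}$ inverts the roots of each $\zeta_w$. So $\alpha$ is an
isomorphism if and only if $Z_{-\xi}(\rho)\neq0$. Every essential vector
occurs in $Z_{\xi}$ or in $Z_{-\xi}$. Hence (i) holds if and only if both
$\alpha$ and $\beta$ are isomorphisms, and in particular (i) implies
(ii). Clearly (ii) implies (iii).

Assume (iii). By Proposition \ref{FACE}, $\MM_{\xi}|_{\rho}$ is a vector
space of dimension $d$ placed in degree $0$. The isomorphism in (iii)
factors through it, so $\dim(\MM\otimes\kk_{\rho})\leq d$. As $\MM$ has
rank $d$, it is free near $\rho$. Thus $\MM|_{\rho}$ is also a vector
space of dimension $d$ in degree $0$, which proves the last assertion of
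the theorem. The same argument for $(\V^{\vee},\rho^{-1})$, together with
\eqref{dual}, gives the same conclusion for $\MM(S)|_{\rho}$. Now
$\alpha$ and $\beta$ are maps between vector spaces of dimension $d$ with
bijective composite. So both are bijective, and (i) follows.
\end{proof}

The same data locate all the jumps of cohomology. The hypersurfaces
$\{\rho(w)=\lambda\}$, where $\lambda$ is a root of $\zeta_w$, form a
finite toric arrangement in $\wT$.

\begin{definition}
A flat is a connected component of an intersection of some of these
hypersurfaces, or $\wT$ itself. A flat $Y$ is balanced if the convex cone
generated by $\bigcap_{\rho\in Y}R(\rho)$ is a linear subspace of
$N_{\RR}$.
\end{definition}

Let $\Pi(\rho)$ be the largest linear subspace contained in the convex
cone generated by $R(\rho)$. It is generated as a cone by
$R(\rho)\cap\Pi(\rho)$. Hence
\begin{equation}
Y(\rho)=\{\rho'\in\wT\ |\ \rho'=\rho\ \text{on}\ N\cap\Pi(\rho)\}
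\end{equation}
is the smallest balanced flat through $\rho$. Its codimension is
$\dim\Pi(\rho)$.

\begin{theorem}\label{STR}
For all $\rho$ and $j$, the number $b_j(\rho)=\dim H^j(W;\V_{\rho})$ is
equal to the generic value of $b_j$ on $Y(\rho)$. Consequently, each
irreducible component of a jump locus $\{b_j\geq m\}$ is a balanced flat.
Moreover $b_j(\rho)=0$ for $j<n-\max(\dim\Pi(\rho)-1,0)$.
\end{theorem}

\begin{proof}
For the first assertion we may assume $\Pi(\rho)\neq N_{\RR}$. The cone
\begin{equation}
\{\xi\in N^*_{\RR}\ |\ \langle\xi,w\rangle\leq0\ \ (w\in R(\rho))\}
\end{equation}
has non-empty interior in $\Pi(\rho)^{\perp}$. Let $\xi$ be an integral
point of it. Then $Z_{\xi}(\rho s^{\xi})\neq0$ for $s=1$, and hence for
general $s$. By Corollary \ref{POLY} and Lemma \ref{TWIST} (ii), we get
$b_j(\rho)=b_j(\rho s^{\xi})$ for general $s$.

A non-zero regular function on $Y(\rho)$ remains non-zero on the curve
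$\{\rho s^{\xi}\}$ as soon as $\xi$ avoids finitely many hyperplanes of
$\Pi(\rho)^{\perp}$. So we can choose $\xi$ such that this curve meets the
open subset of $Y(\rho)$ on which $b_j$ takes its generic value. This
proves the first assertion.

The set $\{b_j\geq m\}$ is closed, and it contains $Y(\rho)$ whenever it
contains $\rho$. It is therefore a finite union of balanced flats. The
last assertion follows from \eqref{tor} and Lemma \ref{AB}.
\end{proof}

Over $\CC$, the jump loci of rank one local systems are known to be finite
unions of torsion-translated subtori (see \cite{BW}). Theorem \ref{STR}
gives an explicit finite list of the subtori that can occur, including
the isolated points.

\section{A criterion for concentration}\label{sec:5}

By a chamber we mean a connected component of the complement in
$N^*_{\RR}$ of the hyperplanes $w^{\perp}$ with $w$ essential. Each
chamber is a union of faces of $\HH$, and $Z_{\xi}$ is the same for all
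$\xi$ in a chamber $C$, up to a constant factor. We denote it by $Z_C$.

\begin{theorem}\label{GEN}
For $\xi$ in a chamber $C$, the submodule $\MM_{\xi}\subset\MM$ depends
only on $C$. It is a free module $\MM_C$ of rank $d$, and
\begin{equation}
\MM=\sum_C\MM_C .
\end{equation}
\end{theorem}

\begin{proof}
Let $\sigma,\sigma'\subset C$ be faces of $\HH$ with
$\sigma\subset\overline{\sigma'}$. Then $A(\sigma)\subset A(\sigma')$, so
$\MM_{\sigma'}\subset\MM_{\sigma}$. By Lemma \ref{TWIST} (i), the quotient
is a submodule of $\GG_{\sigma'}$. By Proposition \ref{PURE}, the modules
$\GG_{\sigma}$ and $\GG_{\sigma'}$ have the same length at each prime of
height one, so the quotient vanishes at all such primes. As
$\GG_{\sigma'}$ has no other associated primes, the quotient is zero.
Since $C$ is connected, $\MM_{\xi}$ is constant on $C$. It is free of rank
$d$ by Proposition \ref{FACE}.

To prove that these modules generate $\MM$, we resolve the constant sheaf
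on $X$. For a face $\sigma$ of $\HH$ set
\begin{equation}
\overline{A}(\sigma)=S\setminus A(-\sigma)
=\{i\in S\ |\ \langle\sigma,v_i\rangle\geq0\},\qquad
U_{\sigma}=X\setminus D_{\overline{A}(\sigma)}.
\end{equation}
If $\sigma\subset\overline{\sigma'}$, then $U_{\sigma}\subset U_{\sigma'}$.
We orient all the faces, giving the open ones a fixed orientation of
$N^*_{\RR}$. The morphisms $\kk_{U_{\sigma}}\to\kk_{U_{\sigma'}}$ between
the extensions by zero, multiplied by the incidence signs, give a complex
of sheaves
\begin{equation}\label{res}
\cdots\longrightarrow\bigoplus_{\codim\,\sigma=1}\kk_{U_{\sigma}}
\longrightarrow\bigoplus_{\codim\,\sigma=0}\kk_{U_{\sigma}}
\longrightarrow\kk_X\longrightarrow0 .
\end{equation}
A point of $E_I^{\circ}$ lies in $U_{\sigma}$ if and only if
$\sigma\subset O_I$. So the stalk of \eqref{res} at this point is the
compactly supported cellular cochain complex of $O_I$, augmented by
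integration. By Lemma \ref{POINT}, $O_I$ is a non-empty open convex set.
Its only compactly supported cohomology is $H^r_c(O_I;\kk)\simeq\kk$.
Hence \eqref{res} is exact.

We tensor \eqref{res} with $\K$ and take cohomology. This yields a
spectral sequence
\begin{equation}\label{ss}
E_1^{-p,q}=\bigoplus_{\codim\,\sigma=p}H^q(\MM(\overline{A}(\sigma)))
\ \Longrightarrow\ H^{q-p}(\MM(\emptyset)).
\end{equation}
Let $\sigma$ have codimension $p\geq1$. By \eqref{dual}, the space
$H^q(\MM(\overline{A}(\sigma))|_{\rho})$ is dual to
$H^{-q}(\MM^{\vee}(A(-\sigma))|_{\rho^{-1}})$. By Proposition \ref{FACE}
for $\V^{\vee}$, it vanishes for all $q\geq p$ and all $\rho$. Nakayama's
lemma then gives $H^q(\MM(\overline{A}(\sigma)))=0$ for $q\geq p$.

Thus $E_1^{0,0}$ is the only non-zero term of total degree $0$ in
\eqref{ss}, and the edge morphism $E_1^{0,0}\to\MM$ is surjective. For an
open face we have $\overline{A}(\sigma)=A(\sigma)$. So the edge morphism is
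the sum of the inclusions $\MM_{\sigma}\subset\MM$ over the open faces.
Each open face lies in a chamber, and the theorem follows.
\end{proof}

Let $\mathbb{F}$ be the fraction field of $\Lambda$. After identifying
$\bigwedge^d(\MM\otimes\mathbb{F})$ with $\mathbb{F}$, any
$e_1,\ldots,e_d\in\MM$ have a determinant $[e_1,\ldots,e_d]$. Since
$\Lambda$ is factorial, we can choose the identification so that these
determinants lie in $\Lambda$ and have no common factor. It is then unique
up to a unit. Fix a basis of each $\MM_C$, and let $\mathcal{B}$ be the
union of these bases. The next result completes the proof of Theorem
\ref{I2}.

\begin{theorem}\label{CRIT}
The determinant of a basis of $\MM_C$ is $Z_C$ up to a unit. For
$\rho\in\wT$ we have
\begin{equation}
H^j(W;\V_{\rho})\simeq0\qquad(j\neq n)
\end{equation}
if and only if $[e_1,\ldots,e_d](\rho)\neq0$ for some
$e_1,\ldots,e_d\in\mathcal{B}$.
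\end{theorem}

\begin{proof}
Let $\p$ be a prime of height one. Then $\MM_{\p}$ is free over the
discrete valuation ring $\Lambda_{\p}$, and the determinant of a basis of
it is a unit. So the determinant of a basis of $\MM_C$ has order at $\p$
equal to the length of $(\MM/\MM_C)_{\p}$. By Lemma \ref{TWIST} (i) and
Proposition \ref{PURE}, this length is $\ord_{\p}Z_C$. This proves the
first assertion.

By \eqref{tor}, concentration at $\rho$ means that $\MM$ is free over the
local ring $\Lambda_{\rho}$. Suppose that this is so. By Theorem \ref{GEN}
and Nakayama's lemma, some $d$ elements of $\mathcal{B}$ form a basis over
$\Lambda_{\rho}$. Their determinant divides all the others in
$\Lambda_{\rho}$, so it is a unit there.

Conversely, suppose that $[e_1,\ldots,e_d]$ is a unit of $\Lambda_{\rho}$.
By Cramer's rule, every element of the torsion-free module $\MM$ is a
$\Lambda_{\rho}$-linear combination of the $e_i$. So $\MM$ is free over
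$\Lambda_{\rho}$.
\end{proof}

\begin{corollary}\label{ONE}
Assume that $d=1$, and let $J\subset\Lambda$ be the ideal generated by the
$Z_C$. Then $\MM\simeq J$, and for all $\rho$ and $j$ we have
\begin{equation}
H^{n-j}(W;\V_{\rho})\simeq\Tor_j^{\Lambda}(J,\kk_{\rho}).
\end{equation}
The cohomology of $\V_{\rho}$ is concentrated in degree $n$ if and only if
$R(\rho)$ lies in an open half-space of $N_{\RR}$.
\end{corollary}

\begin{proof}
The determinant embeds $\MM$ in $\Lambda$ and sends $\MM_C$ onto
$Z_C\Lambda$. By Theorem \ref{GEN} its image is $J$. By Theorem
\ref{CRIT}, concentration holds if and only if $Z_C(\rho)\neq0$ for some
$C$. This means that $\langle C,w\rangle<0$ for all $w\in R(\rho)$.
\end{proof}

\section{Examples}\label{sec:6}

We first take $\V=\kk=\CC$ and a single Laurent polynomial $P$ in
$n\geq2$ variables, with $\dim\Delta=n$. We assume that $P$ is weakly
non-degenerate in the sense of \cite[Definition 3.2]{ET}: for every proper
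face $\gamma$ of $\Delta$, the $\gamma$-part of $P$ defines a smooth
reduced hypersurface of $T_0$. Then $P^{-1}(0)$ has finitely many singular
points $y$. Let $\varphi_y(s)$ be the characteristic polynomial of the
Milnor monodromy at $y$. For a facet $\gamma$ with primitive inner normal
$u_{\gamma}$, set
$w_{\gamma}=(u_{\gamma},\min_{\Delta}\langle u_{\gamma},\cdot\rangle)$. Set
also $w_0=(0,\ldots,0,1)$.

\begin{proposition}\label{WEAK}
The essential vectors are $w_0$ and the $w_{\gamma}$, and
\begin{equation}
\zeta_{w_{\gamma}}(s)=(s-1)^{\Vol_{\ZZ}(\gamma)},\qquad
\zeta_{w_0}(s)=(s-1)^{d}\prod_y\varphi_y(s).
\end{equation}
The concentration \eqref{conc} can fail only if $w_0$ is resonant and a
non-trivial non-negative combination of the $u_{\gamma}$ with
$w_{\gamma}$ resonant is zero.
\end{proposition}

\begin{proof}
We obtain $X$ from a smooth projective subdivision of the dual fan of
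$\Delta$ by resolving the points $y$. By Khovanskii's formula \cite{Kh},
the open part of the toric divisor of a ray has Euler characteristic
$(-1)^{n-1}\Vol_{\ZZ}(\gamma)$ if the ray is dual to a facet $\gamma$, and
$0$ otherwise.

The other boundary components have $v_i\in\ZZ_{>0}w_0$. By A'Campo's
formula \cite{AC}, those over $y$ contribute
$(s-1)^{(-1)^{n-1}}\varphi_y(s)$. Together with the smooth part of
$P^{-1}(0)$, the explicit factors $s-1$ have total exponent
$(-1)^{n-1}\chi(P^{-1}(0))=d$.

Finally, suppose that $\sum a_{\gamma}u_{\gamma}=0$ with $a_{\gamma}\geq0$
not all zero. Evaluating at an interior point of $\Delta$ shows that
$\sum a_{\gamma}w_{\gamma}$ is a negative multiple of $w_0$. So
$\Pi(\rho)=0$ unless both conditions hold, and Theorem \ref{STR} applies.
\end{proof}

The parameter $c$ is nonresonant in the sense of \cite{GKZ} exactly when
no $w_{\gamma}$ is resonant. Proposition \ref{WEAK} therefore strengthens
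the concentration in \cite[Theorem 3.3]{ET}.

Next let $W$ be the complement of an essential indecomposable hyperplane
arrangement $\A$ in $\PP^n$, so that $N=\ZZ^{\A}/\ZZ(1,\ldots,1)$ and
$\chi(W)\neq0$. Let $X$ be the maximal wonderful model \cite{DP}. Its
boundary components $E_F$ correspond to the proper non-empty flats $F$ of
the matroid. The vectors $v_F=\sum_{H\in F}e_H$ are primitive and span
distinct rays. The open part $E_F^{\circ}$ is the product of the projective
complements of the localization $\A_F$ and the restriction $\A^F$. In terms
of Crapo's invariant $\beta$ we thus have
\begin{equation}
\zeta_{v_F}(s)=\det(sh_F-1)^{\beta(\A_F)\beta(\A^F)}.
\end{equation}
The exponent is non-zero exactly when $\A_F$ and $\A^F$ are both
indecomposable, that is, when $F$ is a flacet \cite{FS}.

\begin{corollary}
Let $\V$ be a local system of any rank on $W$. Then
$H^*_c(W;\V)\to H^*(W;\V)$ is an isomorphism if and only if $1$ is not an
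eigenvalue of $h_F$ for any flacet $F$. Every irreducible component of a
characteristic variety of $\A$ is a balanced flat of the toric arrangement
$\{t^{v_F}=1\}$ defined by the flacets.
\end{corollary}

This follows from Theorems \ref{NRT} and \ref{STR}. By comparison, the
conditions in \cite{CDO} and \cite[Theorem 1.4]{Xie} involve all flats with
$\A_F$ indecomposable.

Finally we illustrate Corollary \ref{ONE}, for $\V=\kk=\CC$, with the
classical polynomial
\begin{equation}
P=1+x_1^2+x_2^2-2x_1-2x_2-2x_1x_2,
\end{equation}
which is degenerate on every edge of its Newton polygon. Here $W$ is the
complement in $\PP^2$ of a conic and three tangent lines, and $\chi(W)=1$.
The lattice $N$ is generated by loops $e_0$ around the conic and
$e_1,e_2,e_3$ around the lines, with the relation $2e_0+e_1+e_2+e_3=0$. Set
$a_i=\rho(e_i)$.

Resolving a point of tangency gives two curves with vectors $e_0+e_i$ and
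$2(e_0+e_i)$, whose open parts have Euler characteristics $1$ and $-1$.
Hence
\begin{equation}
\zeta_{e_i}(s)=s-1\quad(0\leq i\leq3),\qquad
\zeta_{e_0+e_i}(s)=s+1\quad(1\leq i\leq3).
\end{equation}
In particular the condition $a_0a_i=1$, which makes the monodromy around
both exceptional curves trivial, is not a resonance. Up to a permutation of
$1,2,3$, the minimal positively dependent sets of essential vectors are
\begin{equation}
\{e_0,e_1,e_2,e_3\},\quad\{e_0,e_0+e_1,e_2,e_3\},\quad
\{e_0+e_1,e_0+e_2,e_3\}.
\end{equation}
The vectors of the second set cannot all be resonant, because
$a_0^2a_1a_2a_3=1$. So \eqref{conc} fails exactly at the trivial character
and on the three curves
\begin{equation}
\{a_0a_i=a_0a_j=-1,\ a_l=1\}\qquad(\{i,j,l\}=\{1,2,3\}).
\end{equation}

\end{document}
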